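\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\fuse}{\boxtimes}
\newcommand{\Hbox}{\H_{\Box}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\qedsymbol}{$\Diamond$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

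\begin{document}

\title[Fusion with the vector representation of $L\Spin_{2n}$]
{Fusion with the vector representation of $L\Spin_{2n}$\\
without the Knizhnik--Zamolodchikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G=\Spin_{2n}$, $n\geq 3$, and fix a level $\ell\geq 1$. The irreducible
{\it positive energy representations} $\H_\lambda$ of $LG=C^\infty(S^1,G)$ at
this level are indexed by the set $P$ of {\it admissible weights}
\[
\lambda=\textstyle\sum_i\lambda_i\theta_i,\qquad
\lambda_1\geq\cdots\geq\lambda_{n-1}\geq|\lambda_n|,\qquad
\lambda_1+\lambda_2\leq\ell .
\]
The lowest energy subspace of $\H_\lambda$ is the irreducible $G$--module
$V_\lambda$. We have $P=P^0\sqcup P^1$, according to whether the $\lambda_i$ all
lie in $\IZ$ or all in $\frac12+\IZ$, that is whether $V_\lambda$ is single or
two--valued on $\SO_{2n}$. The vector representation $V=\IC^{2n}$ has highest
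weight $\Box=\theta_1$.

Following Wassermann's treatment of $L\SU_n$ \cite{Wa}, Toledano Laredo showed
that {\it Connes fusion} with $\Hbox$ obeys the Verlinde rules \cite{TL}. His
proof has three main parts. Primary fields of arbitrary charge are built from
vertex operators and estimated, and their braiding relations are passed on to
bounded operators. A Knizhnik--Zamolodchikov equation is then solved by
Dotsenko--Fateev integrals, to show that certain braiding coefficients are not
zero. Lastly, the quantum dimension of $\Hbox$ is found from a representation of
the braid group. Far more general results are now known, through the work of Gui
\cite{Gu1,Gu2} and Tener \cite{Te} and the recent preprint \cite{OA}. They compare
Connes fusion with the tensor product of modules over a vertex operator algebra,
and draw on the Huang--Lepowsky theory and Huang's rigidity theorem.

We give here a direct proof which uses none of these tools. No four--point
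function or braiding coefficient appears, and the only primary fields needed are
compressions of a single Fermi field, which are bounded.

\subsection*{Statement of main results}

Write $\lambda\sim\mu$ if $\lambda,\mu\in P$ and $\mu=\lambda\pm\theta_i$ for
some $i$. For admissible $\lambda,\mu$, the space
$\Hom_G(V\otimes V_\lambda,V_\mu)$ has dimension $1$ if $\lambda\sim\mu$ and $0$
otherwise. The graph so defined has connected components $P^0$ and $P^1$, as one
sees by repeatedly moving towards $0$ the last coordinate of modulus at least $1$.

\begin{theorem}\label{th:main}
At every level, and for every admissible weight $\lambda$,
\[
\Hbox\fuse\H_\lambda\cong\bigoplus_{\mu\sim\lambda}\H_\mu .
\]
\end{theorem}

\begin{theorem}\label{th:ring}\hfill
\begin{enumerate}
\item[(i)] The $\H_\lambda$, $\lambda\in P^0$, are the irreducible summands of
the fusion powers of $\Hbox$. They span a commutative and associative ring, have
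conjugates, and have quantum dimensions
\[
\delta_\lambda=\prod_{\alpha>0}
\frac{\sin(\pi\langle\lambda+\rho,\alpha\rangle/\kappa)}
     {\sin(\pi\langle\rho,\alpha\rangle/\kappa)},
\]
where $\kappa=\ell+2(n-1)$ and $2\rho$ is the sum of the positive roots.
\item[(ii)] If $\ell$ is odd, all the $\H_\lambda$ have conjugates, and they span
a commutative and associative ring.
\item[(iii)] If $\ell=1$, this ring is the group ring of the centre $Z(G)$.
\end{enumerate}
\end{theorem}

These are the main results of \cite{TL}, except that theorem \ref{th:main} is
obtained there for $\lambda\in P^1$ only when $\ell$ is odd.

\subsection*{Outline of the proof}

Fusion with $\H_\lambda$ amounts to composition with an endomorphism $\sigma$
localised in one half of the circle. A field $\H\to\H'$ of charge $V$, smeared in
the other half, is unaffected by $\sigma$. The same operators therefore form a
field $\H\fuse\H_\lambda\to\H'\fuse\H_\lambda$. On the other hand, a field
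starting from $\H_\lambda$ can only generate a sum of distinct neighbours of
$\H_\lambda$ (proposition \ref{pr:image}). The proof then takes three steps.
\begin{enumerate}
\item[(1)] The field $\H_0\to\Hbox$ becomes a field
$\H_\lambda\to\Hbox\fuse\H_\lambda$. This gives the upper bound in theorem
\ref{th:main}.
\item[(2)] By (1), $\dim\End(\Hbox^{\fuse k})$ grows at most exponentially.
Infinite index would force it to be at least $k!$, so $\Hbox$ has finite index.
\item[(3)] For $\lambda\sim\mu$ in $P^0$, the field $\H_\lambda\to\H_\mu$ becomes
a field
$\H_\lambda\fuse\overline{\H_\lambda}\to\H_\mu\fuse\overline{\H_\lambda}$.
Restricting it to $\H_0$ shows that
$\Hbox\subset\H_\mu\fuse\overline{\H_\lambda}$, which is the lower bound. The case
of $P^1$ follows by counting dimensions.
\end{enumerate}

Several ingredients are borrowed. The use of compressed fermions and of
Perron--Frobenius vectors comes from \cite{Wa,TL}, and the transported field in
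(1) is an instance of the left multiplication operators of \cite{Gu1}. The
highest weight vectors of \S\ref{ss:fermions} are those of level--rank duality
\cite{Ha}. That a field is determined by its initial term goes back to Tsuchiya
and Kanie \cite{TK}. The idea of proving positivity of energy with a partition of
unity is Weiner's \cite{We}. Step (2) combines the Doplicher--Haag--Roberts
analysis of statistics \cite{DHR} and Longo's index--statistics theorem \cite{Lo}
with the factorial count of Etingof and Penneys \cite{EP}. Their rigidity theorem
assumes that $\H_0$ occurs in some $\H\fuse\Hbox$, which is what we do not yet
know at that stage. A possibly non--normal conditional expectation takes the
place of that assumption.

\section{Positive energy representations and Connes fusion}\label{se:prelim}

This section fixes notation and states the general results, labelled (A)--(D), on
which the proof rests. None of them involves a computation of fusion.

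\subsection{Local loop groups}

Let $\L G$ be the central extension of $LG$ by the circle group at level $\ell$,
and $\pi_\lambda$ its representation on $\H_\lambda$. Rotations act on functions
by $f_t(\theta)=f(\theta-t)$, and on $\H_\lambda$ by unitaries $R_t$ which fix
$V_\lambda$. An {\it interval} $K$ is a non--empty, non--dense open arc, $K^c$ is
the interior of its complement, and $\L_KG\subset\L G$ lies over the loops
supported in $K$. The groups $\L_KG$ attached to any cover of $S^1$ generate
$\L G$. Set $\A(K)=\pi_0(\L_KG)''$.

The sign $\doteq$ will mean equality up to a factor $e^{ict}$, where $c$ is real
and independent of $t$ and of any test function.

\medskip
{\bf (A)} {\it The $\A(K)$ are hyperfinite factors of type {\rm III}$_1$, and
$\A(K)'=\A(K^c)$ (Haag duality). If the removal of a point splits $K$ into $K_1$
and $K_2$, then $\A(K)=\A(K_1)\vee\A(K_2)$ (strong additivity). The restriction of
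$\pi_\lambda$ to $\L_KG$ extends to a normal representation of $\A(K)$.}

This is the standard framework within which Connes fusion is defined, see
\cite{GF}, \cite[\S4]{BDH} and, for the fermionic approach, \cite{Wa,TL}.

\medskip
{\bf (B)} {\it A continuous unitary representation of
$\L G\rtimes\operatorname{Rot}S^1$ of level $\ell$, with dense smooth vectors and
energy bounded below, is as an $\L G$--module a direct sum of copies of the
$\H_\mu$.}

See \cite[thm.~9.3.1]{PS}. The energy eigenspaces are not required to be
finite--dimensional.

\medskip
{\bf (C)} {\it For real $a\in C^\infty(S^1)$, the Segal--Sugawara operator
$T_\lambda(a)$ on the finite energy vectors of $\H_\lambda$ is linear in $a$ and
essentially self--adjoint. The group $e^{itT_\lambda(a)}$ implements the flow of
$a\,d/d\theta$ on $\L G$, and $e^{itT_\lambda(1)}\doteq R_t$. If $a\geq0$ is
supported in an interval, $T_0(a)$ is bounded below.}

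See \cite{GW} and, for the last assertion, \cite[thm.~4.1]{FH}.

\medskip
If $a$ is supported in $K$, then $e^{itT_0(a)}\in\A(K)$ by Haag duality. Moreover
$\pi_\lambda(e^{itT_0(a)})\doteq e^{itT_\lambda(a)}$ by Schur's lemma, since both
sides conjugate loops of small support in the same way.

Fix once and for all
\[
I=(0,\pi),\qquad I_0=(\pi/4,3\pi/4),\qquad J=I_0^c ,
\]
so that $I\cup J=S^1$ and $J\supset I^c$. Choose a smooth partition of unity
$a+b=1$, with $a\geq 0$ supported in $I$ and $b\geq0$ in $J$, and put
\[
u_t=e^{itT_0(a)}\in\A(I),\qquad v_t=e^{itT_0(b)}\in\A(J).
\]
Trotter's formula gives the following strong limits on each $\H_\lambda$:
\begin{equation}\label{eq:trotter}
R_t\doteq\lim_m\bigl(\pi_\lambda(u_{t/m})\pi_\lambda(v_{t/m})\bigr)^m,
\qquad
\pi_\lambda(u_t)\doteq\lim_m\bigl(R_{t/m}\,\pi_\lambda(v_{-t/m})\bigr)^m .
\end{equation}

\subsection{Fusion as composition}

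A {\it representation} $\pi$ of $\A$ is a compatible family of normal
representations of the $\A(K)$ on a separable Hilbert space. We write
$\pi(\gamma)$ for $\pi(\pi_0(\gamma))$ when $\gamma\in\L_KG$. By strong
additivity, an operator intertwines two representations as soon as it does so on
$\A(K)$ and $\A(K^c)$ for one $K$.

A representation $\sigma$ is {\it localised} in $K$ if it acts on $\H_0$ and is
the identity on $\A(K^c)$. It then maps $\A(K')$ into itself for every
$K'\supset K$, by Haag duality. As the local algebras are type III factors, every
non--zero representation is equivalent to one localised in a prescribed interval.
The next statement summarises the general theory of superselection sectors
\cite{DHR,FRS,Lo,LR}, for which see also \cite[\S2]{GL}.

\medskip
{\bf (D)} {\it Let $\sigma$ be localised in $I^c$. For every representation $\pi$
there is a representation $\pi\sigma$ on the same space, equal to $\pi$ on $\A(I)$
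and to $\pi\circ\sigma$ on $\A(K)$ for $K\supset I^c$. This product is
associative, and commutative up to equivalence.

Say that $\sigma$ has finite index if there is a normal conditional expectation
$E$ of $\A(I^c)$ onto $\sigma(\A(I^c))$ and $c>0$ with $E(x)\geq cx$ for all
$x\geq 0$. This property passes to products, subrepresentations and finite sums.
The quantum dimension $d$, the square root of the minimal index, is additive and
multiplicative. If $\sigma\cong\pi_\lambda$ has finite index, it has an
irreducible conjugate $\overline\sigma$, localised in $I^c$, and}
\begin{equation}\label{eq:frobenius}
\Hom(\pi\sigma,\pi')\cong\Hom(\pi,\pi'\overline\sigma)
\qquad\text{\it for all }\pi,\pi'.
\end{equation}

\medskip
Recall that the Connes fusion $\H_\mu\fuse\H_\lambda$ is the completion of
\[
\Hom_{\A(I^c)}(\H_0,\H_\mu)\otimes\Hom_{\A(I)}(\H_0,\H_\lambda)
\]
for the form
$\langle x\otimes y,x'\otimes y'\rangle=(x'^*x\,y'^*y\,\Omega,\Omega)$, where
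$\Omega\in\H_0$ is the vacuum. The algebras $\A(I)$ and $\A(I^c)$ act on the
first and second factor respectively. The following identification is
well--known.

\begin{lemma}\label{le:composition}
If $\sigma\cong\pi_\lambda$ is localised in $I^c$, then $\H_\mu\fuse\H_\lambda$
is equivalent to the restriction of $\pi_\mu\sigma$ to $\A(I)$ and $\A(I^c)$.
\end{lemma}

\begin{proof}
Let $y$ be a unitary with $\sigma=y^*\pi_\lambda y$. The second factor above is
$y\A(I^c)$. The map $x\otimes yc\mapsto xc\,\Omega=\pi_\mu(c)x\Omega$ preserves
inner products, and has dense range because $x$ may be taken unitary and $\Omega$
is cyclic for $\A(I^c)$. It carries the action of $\A(I)$ to $\pi_\mu$. Since
$\pi_\lambda(c')yc=y\sigma(c')c$, it carries that of $\A(I^c)$ to
$\pi_\mu\circ\sigma$.
\end{proof}

\section{Fields of vector charge}\label{se:fields}

We isolate below those properties of the vector primary field which survive
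fusion, and then construct the fields we need from free fermions.

\subsection{Definition and transport of fields}

Let $\D=C_c^\infty(I_0,V)$, regarded as a space of functions on $\IR$. Loops act
on $\D$ by pointwise multiplication, and those in $\L_JG$ act trivially.

\begin{definition}
Let $(\pi,\H)$ and $(\pi',\H')$ be representations of $\A$. A {\it field} from
$\pi$ to $\pi'$ is a linear map $\phi:\D\to\mathcal B(\H,\H')$, bounded for the
$L^2$ norm, such that
\begin{align}
\pi'(x)\phi(f)&=\phi(f)\pi(x)&&\text{for }x\in\A(J),\tag{F1}\\
\pi'(\gamma)\phi(f)&=\phi(\gamma f)\pi(\gamma)&&\text{for }\gamma\in\L_IG,\tag{F2}\\
\pi'(u_t)\phi(f)&\doteq\phi(f_t)\pi(u_t)&&\text{whenever }f,f_t\in\D.\tag{F3}
\end{align}
Its {\it kernel} is $\bigcap_f\ker\phi(f)$, and its {\it image} is the closed span
of the $\phi(f)\H$.
\end{definition}

By (F1) and (F2), the kernel and image are invariant under $\A(J)$ and $\A(I)$,
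and so are subrepresentations. Thus a non--zero field between irreducibles has
zero kernel and full image. The composite of a field with an intertwiner, on
either side, is again a field.

\begin{lemma}\label{le:transport}
If $\sigma$ is localised in $I^c$, a field from $\pi$ to $\pi'$ is also a field
from $\pi\sigma$ to $\pi'\sigma$, with the same kernel and image.
\end{lemma}

\begin{proof}
(F1) persists because $\sigma(\A(J))\subset\A(J)$. (F2) and (F3) only involve
$\A(I)$, on which $\sigma$ is the identity. The operators $\phi(f)$ are unchanged.
\end{proof}

\subsection{Fermionic construction of fields}\label{ss:fermions}

Let $e_{\pm1},\ldots,e_{\pm n}$ be a basis of $V$ of weights $\pm\theta_i$, with
$e_i$ dual to $e_{-i}$ for the invariant bilinear form. Let $\F$ be the
Neveu--Schwarz Fock space of $V\otimes\IC^\ell$. It is generated from a vacuum
$\Omega_\F$ by operators $\psi_{ip}(r)$, where $1\leq p\leq\ell$ and
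$r\in\frac12+\IZ$, which kill $\Omega_\F$ for $r>0$ and satisfy
\[
\{\psi_{ip}(r),\psi_{jq}(s)\}=\delta_{i+j,0}\,\delta_{p+q,\ell+1}\,\delta_{r+s,0},
\qquad
\psi_{ip}(r)^*=\psi_{-i,\ell+1-p}(-r).
\]
For $f=\sum f_{ir}e^{ir\theta}e_i\in L^2((0,2\pi),V)$, the operator
$\psi_p(f)=\sum f_{ir}\psi_{ip}(r)$ has norm at most $\|f\|_2$. The space $\F$
carries a positive energy representation $\Gamma$ of $\L G$ of level $\ell$, the
$\ell$th tensor power of the spin representation \cite[ch.~12]{PS}. We have
$\Gamma(\gamma)\psi_p(f)\Gamma(\gamma)^*=\psi_p(\gamma f)$, and rotations conjugate
$\psi_p(f)$ to $\psi_p(f_t)$, with $f$ extended anti--periodically.

\begin{proposition}\label{pr:existence}
If $\lambda\sim\mu$ lie in $P^0$, there is a non--zero field from $\pi_\lambda$ to
$\pi_\mu$.
\end{proposition}

\begin{proof}
Attach one fermion to each box of the Young diagram of $\lambda$:
\[
\xi_\lambda=\prod_{i=1}^n\prod_{p=1}^{|\lambda_i|}\psi_{ip}(-\tfrac12)\,\Omega_\F ,
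\]
where $\psi_{np}$ is replaced by $\psi_{-n,p}$ if $\lambda_n<0$. This unit vector
has weight $\lambda$. We check that it is a highest weight vector. For
$X\in\mathfrak{so}_{2n}(\IC)$ and $m\geq0$, the current $X(m)=Xe^{im\theta}$ kills
$\Omega_\F$. It therefore acts on $\xi_\lambda$ factor by factor, applying $X$ to
the first index and adding $m$ to the mode.

If $X$ is a positive root vector, $X(0)$ sends the factor in position $(i,p)$ to
zero, or to a multiple of $\psi_{jp}(-\frac12)$ with $1\leq j<i$. That factor is
already present, so $X(0)\xi_\lambda=0$.

If $X$ belongs to the lowest root $-\theta_1-\theta_2$, then $X(1)$ sends
$\psi_{1p}(-\frac12)$ to a multiple of $\psi_{-2,p}(\frac12)$. This anticommutes
with all other factors and kills $\Omega_\F$, unless $\ell+1-p\leq\lambda_2$. As
$p\leq\lambda_1$, the latter would contradict admissibility. The same holds with
the rows $1$ and $2$ exchanged, and $X$ kills the other rows. Thus
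$X(1)\xi_\lambda=0$.

It follows that $\xi_\lambda$ generates a copy $j_\lambda:\H_\lambda\to\F$ of
$\H_\lambda$, invariant under rotations. Put
$\phi(f)=j_\mu^*\psi_p(f)j_\lambda$. It satisfies (F2), (F1) by normality, and
$R_t\phi(f)\doteq\phi(f_t)R_t$. The last two properties and the second formula in
\eqref{eq:trotter} give (F3). Finally, the diagrams of $\lambda$ and $\mu$ differ
by one box, so $\xi_\mu=\pm\psi_{ip}(r)\xi_\lambda$ for some $i,p$ and
$r=\pm\frac12$. For this $p$, the map $\phi$ is not zero on $L^2$. It is therefore
not zero on $\D$, whose rotations span a dense subspace.
\end{proof}

\section{The upper bound}\label{se:upper}

The next proposition is the only analytic step of the proof. It is applied twice,
here and in \S\ref{se:main}. Its target $\pi$ is not assumed to be of positive
energy.

\begin{proposition}\label{pr:image}
Let $\phi$ be a field from $\pi_\lambda$ to a representation $(\pi,\H)$ of $\A$.
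Then the image of $\phi$ is equivalent to a subrepresentation of
$\bigoplus_{\mu\sim\lambda}\pi_\mu$.
\end{proposition}

\begin{proof}
We may assume that the image is $\H$.

\smallskip
{\it Action of $\L G$.} Write $\gamma\in\L G$ as a product of elements $\gamma_i$
of $\L_IG$ and $\L_JG$, and set $\pi(\gamma)=\prod\pi(\gamma_i)$. By (F1) and
(F2),
\begin{equation}\label{eq:loops}
\pi(\gamma)\phi(f)\xi=\phi(\gamma f)\pi_\lambda(\gamma)\xi .
\end{equation}
Hence $\pi(\gamma)$ depends on $\gamma$ only, and defines a continuous unitary
representation of $\L G$.

\smallskip
{\it Action of rotations.} Let $\D_1\subset\D$ consist of the functions supported
in the middle third of $I_0$. The closed span of $\phi(\D_1)\H_\lambda$ is
invariant under $\A(I)$ by (F2), and in particular under $u_t$. Every element of
$\D$ is a finite sum of translates, lying in $\D$, of elements of $\D_1$. By (F3),
this span is therefore $\H$.

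Set $U_m(t)=(\pi(u_{t/m})\pi(v_{t/m}))^m$. By (F1), (F3) and \eqref{eq:trotter},
\begin{equation}\label{eq:rotations}
\lim_mU_m(t)\phi(f)\xi\doteq\phi(f_t)R_t\xi
\qquad\text{whenever }f,f_t\in\D .
\end{equation}
This applies to all $f\in\D_1$ if $|t|<\pi/6$. For such $t$, the $U_m(t)$ thus
converge strongly to an isometry $U(t)$. Formulae \eqref{eq:loops} and
\eqref{eq:rotations} show that $U(t)$ is strongly continuous, that
$U(s)U(t)=U(s+t)$ for small $s,t$, and that $U(t)\pi(\gamma)=\pi(\gamma_t)U(t)$.
So $U$ extends to a one--parameter unitary group which implements rotations.

\smallskip
{\it Positivity of energy.} Since $U_{km}(kt)=U_m(t)^k$, we have
$U_{m!}(t)\to U(t)$ strongly for every real $t$. By (C) and normality, the
generators of $\pi(u_t)$ and $\pi(v_t)$ are at least $-C$ for some $C$. For
$\eta\in\H$, the functions $e^{2iCt}(U_m(t)\eta,\eta)$ therefore extend
holomorphically to the upper half--plane, where they are bounded by $\|\eta\|^2$.
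The Hardy space $H^\infty$ is weak$^*$ closed in $L^\infty(\IR)$, so it contains
$e^{2iCt}(U(t)\eta,\eta)$. Hence the generator of $U$ is at least $-2C$.

Write $U(2\pi)=e^{2\pi iB}$, where $0\leq B\leq 1$ is a Borel function of
$U(2\pi)$. Then $B$ commutes with $\L G$, and $U(t)e^{-itB}$ is an action of
$\operatorname{Rot}S^1$ with energy bounded below. By \eqref{eq:loops} and
\eqref{eq:rotations}, the vector $\phi(f)\xi$ is smooth whenever $\xi$ is. By (B),
$\pi$ is a direct sum of copies of the $\pi_\mu$.

\smallskip
{\it Multiplicities.} Let $S\in\Hom(\pi,\pi_\mu)$ and $\chi(f)=S\phi(f)$. Since
$S$ intertwines $u_t$ and $v_t$, formula \eqref{eq:trotter} on $\H_\mu$ gives
$SU(t)\doteq R_tS$, with a constant which does not depend on $S$. By
\eqref{eq:rotations},
\[
\chi(f_t)=e^{i\alpha t}R_t\chi(f)R_{-t}
\]
for small $t$, where $\alpha$ is again independent of $S$. The compression of
$\chi$ to the lowest energy subspaces is thus a distribution on $I_0$ which
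translation by $t$ multiplies by $e^{i\alpha t}$. Consequently there is a linear
map $\varphi_S:V\otimes V_\lambda\to V_\mu$ such that
\[
(\chi(f)\xi,\eta)=
\int e^{i\alpha\theta}\bigl(\varphi_S(f(\theta)\otimes\xi),\eta\bigr)\,d\theta
\qquad(\xi\in V_\lambda,\ \eta\in V_\mu).
\]
It depends linearly on $S$, and commutes with $G$ by \eqref{eq:loops}. It remains
to see that $\varphi_S$ determines $S$.

Suppose that $\varphi_S=0$. Differentiating \eqref{eq:loops} between finite energy
vectors gives
\[
(\chi(f)\xi,X(m)^*\eta)-(\chi(f)X(m)\xi,\eta)=(\chi(X(m)f)\xi,\eta).
\]
Every homogeneous vector of positive energy is a sum of vectors $X(m)\zeta$, with
$m<0$ and $\zeta$ of lower energy. The identity therefore expresses any matrix
coefficient of $\chi$ of positive total energy through coefficients of lower total
energy. By induction $\chi=0$, and so $S=0$ because $\phi$ has full image. Hence
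$\dim\Hom(\pi,\pi_\mu)\leq\dim\Hom_G(V\otimes V_\lambda,V_\mu)$.
\end{proof}

\begin{remark}
The first three parts of the proof show that $\pi$ is a sum of $\pi_\mu$'s. This
is true of every representation of $\A$ \cite{We,He}. The field shortens the
argument by supplying an explicit dense set of vectors.
\end{remark}

\begin{corollary}\label{co:upper}
For every $\lambda\in P$, the fusion $\Hbox\fuse\H_\lambda$ is equivalent to a
subrepresentation of $\bigoplus_{\mu\sim\lambda}\H_\mu$.
\end{corollary}

\begin{proof}
Proposition \ref{pr:existence} provides a field from $\pi_0$ to $\pi_\Box$ with
full image. Let $\sigma\cong\pi_\lambda$ be localised in $I^c$. By lemma
\ref{le:transport}, we obtain a field from $\pi_0\sigma=\sigma$ to
$\pi_\Box\sigma$ with full image. Now apply proposition \ref{pr:image} and lemma
\ref{le:composition}.
\end{proof}

\section{Finiteness of the index}\label{se:index}

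We show in this section that the upper bound alone forces $\Hbox$ to have finite
index. The argument uses only (A), and replaces the solution of the
Knizhnik--Zamolodchikov equations.

\begin{proposition}\label{pr:growth}
Let $\sigma$ be irreducible and localised in $I^c$. If $\dim\End(\sigma^k)<k!$ for
some $k$, then $\sigma$ has finite index.
\end{proposition}

\begin{proof}
Set $N=\A(I^c)$, $N_1=\A((0,\pi/2))$ and $M=\A((-\pi,\pi/2))$. By (A),
$M=N\vee N_1$ and $N=M\cap N_1'$. Also,
\[
C_k:=\End(\sigma^k)=\sigma^k(M)'\cap M\subset N .
\]
Thus $C_0=C_1=\IC$, and $C_{k+1}$ contains both $C_k$ and $\sigma(C_k)$.

Choose a unitary $w$ such that $\sigma'=\Ad w\circ\sigma$ is localised in
$(0,\pi/2)$. Then $w\in M$ by Haag duality, and
\begin{equation}\label{eq:w}
xw=w\sigma(x)\qquad(x\in N).
\end{equation}
The endomorphisms $\sigma$ and $\sigma'$ commute on $N$ and on $N_1$, since one of
them is the identity there and the other preserves the algebra. They therefore
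commute on $M$. This means that the unitaries $\varepsilon_j=w^*\sigma^j(w)$,
$j\geq0$, lie in $C_{j+1}$.

The factor $\sigma(M)$ is hyperfinite, hence injective. So there is a conditional
expectation $E:M\to\sigma(M)$, not necessarily normal. The map
$\Phi=\sigma^{-1}E$ is unital and completely positive, and
\[
\Phi(\sigma(x)y\sigma(z))=x\Phi(y)z\qquad(x,y,z\in M).
\]
It maps $N=M\cap N_1'$ into itself, because $\sigma$ fixes $N_1$, and it maps
$C_2$ into $C_1$. In particular $\Phi(\varepsilon_1)=\Phi(w^*)w$ is a scalar, so
that $\Phi(w)=\tau w$ for some $\tau\in\IC$.

\smallskip
{\it The scalar $\tau$ is not zero.} For $0\leq i<j$ we have
$\varepsilon_i\in C_j$, and so by \eqref{eq:w}
\[
\varepsilon_i\varepsilon_j^*
=\varepsilon_i\,\sigma^j(w^*)\,w
=\sigma^j(w^*)\,\varepsilon_i\,w
=\sigma^j(w^*)\,w\,\sigma(\varepsilon_i).
\]
Suppose that $\tau=0$. Applying $\Phi$, and taking adjoints for $i>j$, we find
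$\Phi(\varepsilon_i\varepsilon_j^*)=\delta_{ij}$. Any $x_0,\ldots,x_k\in C_k$ can
then be recovered from $x=\sum_i\sigma(x_i)\varepsilon_i\in C_{k+1}$, as
$x_j=\Phi(x\varepsilon_j^*)$. Hence $\dim C_{k+1}\geq(k+1)\dim C_k$, and
$\dim C_k\geq k!$ for all $k$. This contradicts the hypothesis.

\smallskip
{\it The Pimsner--Popa inequality.} Let $x\in N$. By \eqref{eq:w},
$\Phi(xw)=\tau wx$. The Schwarz inequality for $\Phi$ gives
$|\tau|^2\,wxx^*w^*\leq\Phi(xx^*)$. Since $\Phi(xx^*)\in N$, a second use of
\eqref{eq:w} yields
\[
|\tau|^2\,xx^*\leq w^*\Phi(xx^*)w=\sigma(\Phi(xx^*))=E(xx^*).
\]
Thus $E$ restricts to an expectation of $N$ onto $\sigma(N)$ which dominates the
normal map $|\tau|^2\mathrm{id}$. The normal part $E_0$ of this restriction still
dominates it, and is a $\sigma(N)$--bimodule map. Then $E_0(1)$ is central in the
factor $\sigma(N)$, hence a positive scalar, and $E_0/E_0(1)$ is the required
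normal expectation.
\end{proof}

\begin{corollary}\label{co:finite}
$\Hbox$ has finite index.
\end{corollary}

\begin{proof}
A weight has at most $2n$ neighbours. By corollary \ref{co:upper},
$\Hbox^{\fuse k}$ is a sum of at most $(2n)^k$ irreducibles. Its commutant has
dimension at most $(2n)^{2k}$, which is less than $k!$ for large $k$.
\end{proof}

\section{Main results}\label{se:main}

We now prove that the bound of corollary \ref{co:upper} is attained, first on
$P^0$ and then on $P^1$, and deduce theorem \ref{th:ring}.

\subsection{Single--valued representations}

\begin{proof}[Proof of theorem \ref{th:main} for $\lambda\in P^0$]
Assume that $\H_\lambda$ has finite index, as is the case for $\lambda=0$, and let
$\mu\sim\lambda$. Choose $\sigma\cong\pi_\lambda$ and its conjugate
$\overline\sigma$ localised in $I^c$. By \eqref{eq:frobenius} there is an isometry
$r\in\Hom(\pi_0,\pi_\lambda\overline\sigma)$.

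Proposition \ref{pr:existence} provides a field $\phi$ from $\pi_\lambda$ to
$\pi_\mu$ with zero kernel. By lemma \ref{le:transport}, it is also a field from
$\pi_\lambda\overline\sigma$ to $\pi_\mu\overline\sigma$ with zero kernel. Hence
$f\mapsto\phi(f)r$ is a non--zero field from $\pi_0$ to $\pi_\mu\overline\sigma$.
The only neighbour of $0$ is $\Box$, so its image is $\pi_\Box$ by proposition
\ref{pr:image}. Therefore
\[
\Hom(\pi_\Box\sigma,\pi_\mu)\cong\Hom(\pi_\Box,\pi_\mu\overline\sigma)\neq0 .
\]
Together with corollary \ref{co:upper}, this proves the fusion rule for $\lambda$.
By corollary \ref{co:finite}, it also shows that $\H_\mu$ has finite index for
every $\mu\sim\lambda$. Since $P^0$ is connected, the result follows by induction
on the distance from $0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:ring} (i)]
By the rule just proved, the irreducible summands of the powers $\Hbox^{\fuse k}$
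are exactly the $\H_\lambda$, $\lambda\in P^0$. They are therefore closed under
fusion, which is commutative and associative by (D). Since
$\H_0\subset\Hbox\fuse\Hbox$, the representation $\Hbox$ is self--conjugate, and
these summands are also closed under conjugation.

By Weyl's formulae, $\delta_\lambda$ is the character of $V_\lambda$ at
$\exp(2\pi i\rho/\kappa)$. It is positive on $P$, where
$0<\langle\lambda+\rho,\alpha\rangle<\kappa$ for all $\alpha>0$. It vanishes when
$\lambda_1+\lambda_2=\ell+1$, because of the factor $\alpha=\theta_1+\theta_2$.
The decomposition of $V\otimes V_\lambda$ thus gives
\begin{equation}\label{eq:eigenvector}
\delta_\Box\,\delta_\lambda=\sum_{\mu\sim\lambda}\delta_\mu
\qquad(\lambda\in P).
\end{equation}
So $(\delta_\lambda)$ and $(d(\H_\lambda))$ are both positive eigenvectors of the
adjacency matrix of the connected graph $P^0$, and both equal $1$ at $0$. They
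coincide by the Perron--Frobenius theorem.
\end{proof}

\subsection{Two--valued representations}

\begin{proof}[Proof of theorem \ref{th:main} for weights in $P^1$]
On the real vector space with basis $[\H_\mu]$, $\mu\in P$, let $A$ be the
adjacency matrix, $N$ the matrix of fusion with $\Hbox$, and $\delta$ the linear
form $[\H_\mu]\mapsto\delta_\mu$. By corollary \ref{co:upper}, $A-N$ has
non--negative entries. Fix $\nu\in P^1$ and set
\[
x=\sum_{\lambda\in P^0}\delta_\lambda\,[\H_\lambda\fuse\H_\nu].
\]
This is well--defined, because $\H_\lambda\fuse\H_\nu$ lies in some
$\Hbox^{\fuse k}\fuse\H_\nu$ and so is a finite sum of $\H_\mu$'s. Associativity,
the fusion rule on $P^0$ and \eqref{eq:eigenvector} give $Nx=\delta_\Box x$. On
the other hand, \eqref{eq:eigenvector} says that
$\delta\circ A=\delta_\Box\delta$. Hence $\delta((A-N)x)=0$. All the $\delta_\mu$
are positive, and $x\geq[\H_\nu]$ coefficient--wise. It follows that
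$(A-N)[\H_\nu]=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:ring} (ii) and (iii)]
Here we argue as in \cite{TL}. An element $z\in Z(G)$ acts on $\L G$, up to inner
automorphisms, through conjugation by a path from $1$ to $z$. It is classical that
this induces an action $\H\mapsto z\H$ of $Z(G)$ on the set of the $\H_\lambda$,
and that the four representations $z\H_0$ have highest weights $0$,
$\ell\theta_1$ and $\frac\ell2(\theta_1+\cdots+\theta_{n-1}\pm\theta_n)$, see for
instance \cite{Li}. If the path is chosen equal to $1$ on $I$, conjugation by it
is an automorphism of $\A$ localised in $I^c$. Lemma \ref{le:composition} then
gives $\H\fuse z\H_0\cong z\H$. At level $1$ the $z\H_0$ are all the irreducibles,
which proves (iii).

If $\ell$ is odd, some $z\H_0$ has its highest weight in $P^1$. By theorem
\ref{th:main} and the connectedness of $P^1$, every $\H_\nu$ with $\nu\in P^1$
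lies in some $\Hbox^{\fuse k}\fuse z\H_0$. Every irreducible is therefore of the
form $z\H_\lambda$ with $z\in Z(G)$ and $\lambda\in P^0$. Now (ii) follows from
(i), because $z\H_\lambda\fuse z'\H_\mu\cong zz'(\H_\lambda\fuse\H_\mu)$ and
$z^{-1}\overline{\H_\lambda}$ is conjugate to $z\H_\lambda$.
\end{proof}

\section*{Concluding remarks}

The argument determines multiplicities and quantum dimensions only. It does not
identify the braiding or the associativity constraints, for which one should turn
to \cite{Gu2}. Nor does it compute the fusion of two two--valued representations
at even level. A natural way to do so would be to extend proposition
\ref{pr:image} to fields whose charge is a spin module. These are in general
unbounded, and the finite energy vectors of a fusion product would then have to be
shown to lie in their domain.

\end{document}
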